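\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newtheorem{satz}{Theorem}
\newtheorem{folge}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Conformal Transformations as Observables without the Spectrum Condition}
\author{Claude}
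\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected linear semisimple \Name{Lie} group without compact factors, for example a conformal group, and let $U$ be a unitary representation of $G$ on a separable \Name{Hilbert} space. We prove that every \Name{v.\,Neumann} algebra normalised by $U$ contains an implementing representation of the universal covering group if and only if $U$ has no parabolically induced subrepresentation.

This replaces the spectrum condition in \Name{K\"oster}'s \Name{Borchers-Sugawara} construction by a necessary and sufficient condition. In one chiral dimension the only obstruction is the principal series. In $3+1$ dimensions it is enough that there are no spacelike momenta.
\end{abstract}

\section{Introduction}

A symmetry of a quantum theory deserves to be called observable if it can be implemented by unitaries from the \Name{v.\,Neumann} algebra $\cA$ which the observables generate. Often one is given less, namely a representation $U$ of the symmetry group which normalises $\cA$. This happens whenever a theory inherits its covariance from a larger one. Which properties of $U$ guarantee that the implementation can be moved into $\cA$?

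The classical answer is positivity of energy. \Name{Borchers} \cite{Bo66} showed that translations obeying the spectrum condition are inner, and \Name{Arveson} \cite{Ar74} found an inner implementation with positive generator for one-parameter groups. \Name{K\"oster} \cite{Ko02} used \Name{Borchers}' theorem to treat the conformal groups $PSO(4,2)$ and $PSL(2,\RR)$: if $U$ satisfies the spectrum condition, every normalised algebra contains a unique implementing representation of the universal covering group. He called this the \Name{Borchers-Sugawara} construction. \Name{Grundling} and \Name{Neeb} \cite{GN18} (section 7.3) extended the \Name{Borchers-Arveson} theorem, up to lifting obstructions, to finite dimensional \Name{Lie} groups under a spectral condition. These results all need semibounded generators, and a non-compact simple group has non-trivial representations with such generators only if it is of Hermitian type. The construction of \cite{DFK04} does without positivity, but it uses local algebras and diffeomorphism symmetry instead.

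We determine all representations for which the conclusion of \Name{K\"oster}'s theorem holds, and we do so for every connected linear semisimple group $G$ without compact factors. There is an evident obstruction. If a subrepresentation of $U$ is induced from a proper parabolic subgroup $Q$, then $U$ normalises a copy of $L^\infty(G/Q)$, and a non-trivial action on an abelian algebra is not inner. The main theorem (theorem \ref{main}) says that there is no other obstruction.

The part of the energy is taken over by the \Name{Casimir} operator. If it is bounded below for each simple factor of $G$, then the action on $\cA$ is inner precisely when it is trivial on the centre of $\cA$ (theorem \ref{casimir}). This holds for all covering groups as well. The main work concerns factors, and the idea is as follows. An outer action lets us transfer a fixed momentum, of either sign, by operators of arbitrarily small norm. A non-trivial action on the commutant lets us give a very large, almost null momentum to vectors which stay in the range of a fixed projection of $\cA$. The \Name{Killing} product of the two momenta then makes the \Name{Casimir} operator arbitrarily negative.

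Flag manifolds occur as obstructions in the theorem of \Name{Nevo} and \Name{Zimmer} \cite{NZ02} and its non-commutative versions \cite{BH21,BS26}, too. Those results concern invariance of stationary states for groups of higher rank, and we do not use them. We assume neither a distinguished state nor a restriction on the rank.

After proving the main theorem we show that the inner representation fixes all $U$-invariant vectors, and that positivity of energy is forced upon us if a simple group acts non-trivially on both a factor and its commutant while the \Name{Casimir} operator is bounded below. Finally we evaluate the criterion for the conformal groups.

\section{Preparations and first observations}

\Name{Hilbert} spaces are separable, scalar products are antilinear in the first argument, and representations are unitary and strongly continuous. $G$ is a connected semisimple \Name{Lie} group whose \Name{Lie} algebra $\fg$ has no compact simple ideal. Unless we say that $G$ is linear, its centre may be infinite. A representation of $G$ is also regarded as one of the universal covering group $\widetilde G$.

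Let $\fg=\fk\oplus\fp$ be a \Name{Cartan} decomposition and $K$ the analytic subgroup belonging to $\fk$. It contains the centre of $G$, and $\Ad(K)$ is compact. We write $(X,Y)$ for the negative of the \Name{Killing} form. We fix a basis $X_i$ of $\fg$, contained in $\fk\cup\fp$, with $(X_i,X_j)=\varepsilon_i\delta_{ij}$. Thus $\varepsilon_i=1$ on $\fk$ and $\varepsilon_i=-1$ on $\fp$. The symbol $\sum_\fk$ denotes summation over the basis vectors in $\fk$. We also fix a maximal abelian subspace $\fa\subset\fp$.

A representation is \emph{parabolically induced} if it is equivalent to $\Ind_Q^G\sigma$, where $Q\neq G$ is a parabolic subgroup and $\sigma\ne0$ is a representation of $Q$ which is trivial on the unipotent radical. We do not require $\sigma$ to be irreducible.

Let $U$ be a representation of $G$ on $\cH$, and put $\alpha_g=\Ad U(g)$. We denote the skew-adjoint generator of $U(\exp tX)$ by $\partial_X$ and abbreviate $\partial_i=\partial_{X_i}$. The common domain $\cD$ of the $\partial_i$ is the space of $C^1$-vectors. On it we have the quadratic form of the \Name{Casimir} operator,
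\[
 q(\xi)=\sum_i\varepsilon_i\|\partial_i\xi\|^2 .
\]
For simple $\fg$ we say that $U$ satisfies the \emph{\Name{Casimir} condition} if $q(\xi)\geq-c_0\|\xi\|^2$ for some constant $c_0$. In general we ask this of the restriction to each simple factor; then $q$ is again bounded below. By smoothing, it suffices to test the condition on vectors $U(h)\xi$ with $h\in C_c^\infty(G)$. So it states that $U$ maps certain test functions to positive operators. Hence it passes to weakly contained representations, and it holds for a direct integral if and only if it holds, with a common constant, for almost all components.

A bounded operator $x$ is \emph{\Name{Lipschitz}} if $x\cD\subset\cD$ and the commutators $[\partial_X,x]$ extend to bounded operators $\delta_X(x)$. We write $\delta_i=\delta_{X_i}$. These operators form an $\alpha$-invariant \Name{Banach} $*$-algebra with norm $\|x\|+\sum_i\|\delta_i(x)\|$. For such $x$ the map $t\mapsto\alpha_{\exp tX}(x)$ is norm continuous and has weak derivative $\delta_X(x)$ at $0$. If $U$ normalises a \Name{v.\,Neumann} algebra $\cA$, then $\delta_X$ maps its \Name{Lipschitz} elements into $\cA$, and smearing with test functions shows that they are strongly dense.

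If $\phi$ is a selfadjoint \Name{Lipschitz} element of a normalised abelian algebra, then
\begin{equation}\label{phase}
 e^{-it\phi}\partial_Xe^{it\phi}=\partial_X+it\,\delta_X(\phi).
\end{equation}
With $L_\phi=\sum_i\varepsilon_i\delta_i(\phi)\partial_i$ this gives
\begin{equation}\label{wkb}
 q(e^{it\phi}\xi)=q(\xi)+2t\re\langle i\xi,L_\phi\xi\rangle
 +t^2\Big\langle\xi,\sum_i\varepsilon_i\delta_i(\phi)^2\xi\Big\rangle .
\end{equation}

We shall refer to the following known results by letters.
\begin{itemize}
\item[(F)] For a factor $\cN$ the multiplication map on the algebraic tensor product $\cN\odot\cN'$ is injective, and the operator norm dominates the spatial tensor norm. In particular, product states extend to states of $C^*(\cN,\cN')$ (\cite{Ta79}, IV.4.19 and IV.4.20).
\item[(S)] A \Name{Borel} subset of a product of two standard \Name{Borel} spaces has a universally measurable projection to the first space, and a universally measurable section over this projection (\cite{Ke95}, 18.1 and 21.10).
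\item[(R)] If $G$ is linear, every irreducible representation whose infinitesimal character is not real is parabolically induced (\cite{Kn86}, theorem 16.10).
\end{itemize}
An infinitesimal character $\lambda$ is real if it lies in the real span of the roots. In that case the \Name{Casimir} operator of the $j$-th simple factor has the value $|\lambda_j|^2-|\rho_j|^2\geq-|\rho_j|^2$, where $\rho_j$ is the half sum of its positive roots.

As in \cite{Ko02}, an \emph{inner implementing representation} $U^\cA$ is a representation of $\widetilde G$ by unitaries in $\cA$ with $\Ad U^\cA(g)=\alpha_g$ on $\cA$. The first part of the next proposition is taken from \cite{Ko02}, and the second is standard.

\begin{prop}\label{lift}
Let $U$ normalise $\cA$.
\begin{enumerate}
\item There is at most one inner implementing representation $U^\cA$. If it exists, $U^{\cA'}(g)=U^\cA(g)^*U(g)$ is the one for $\cA'$.
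\item If $\cA$ is a factor on which every $\alpha_g$ is inner, then $U^\cA$ exists.
\end{enumerate}
\end{prop}

\begin{pf}
Two such representations differ by a homomorphism into the unitary group of the centre, which is trivial because $\widetilde G$ is perfect. The operators $U^\cA(g)^*U(g)$ lie in $\cA'$, and hence form a representation implementing $\alpha$ there.

For the second part, the unitary group of $\cA$ modulo scalars is a Polish group which injects continuously into the Polish group $\mathrm{Aut}(\cA)$. So $\alpha$ lifts to a \Name{Borel} homomorphism into it, and this is continuous (\cite{Ke95}, 15.2 and 9.10). By \Name{Bargmann}'s theorem \cite{Ba54} a continuous ray representation of a simply connected semisimple group comes from a proper representation.
\end{pf}

A \emph{flag system} is a non-zero $*$-homomorphism $\iota:C(G/Q)\to B(\cH)$, with $Q\ne G$ parabolic, which intertwines the left translations with $\alpha$. Its kernel is an invariant ideal, so $\iota$ is injective and its range does not commute with $U$. A parabolically induced subrepresentation provides a flag system by multiplication operators. We have a converse.

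\begin{prop}\label{flag}
If $U$ satisfies the \Name{Casimir} condition and $\iota$ is a flag system, then the subrepresentation on $\iota(1)\cH$ is parabolically induced.
\end{prop}

\begin{pf}
By \Name{Mackey}'s imprimitivity theorem \cite{Ma49} it is of the form $\Ind_Q^G\sigma$, with $\iota$ acting by multiplication. We must show that $d\sigma$ vanishes on the nilradical $\mathfrak n_Q=\mathfrak q^\perp$.

For real $\phi\in C^\infty(G/Q)$ put $Y(x)=\sum_i\varepsilon_i\,\delta_i(\phi)(x)X_i$. The vector $Y(gQ)$ is orthogonal to $\Ad(g)\mathfrak q$, so it lies in $\Ad(g)\mathfrak n_Q$. Every element of $\mathfrak n_Q$ occurs as $Y(eQ)$ for some $\phi$. Since $(Y,Y)=0$, the quadratic term in (\ref{wkb}) vanishes. As $q$ is bounded below, the linear term vanishes as well.

A vector $\xi$ in the \Name{G\aa rding} space of $\Ind_Q^G\sigma$ is a smooth function on $G$, and
\[
 (L_\phi\xi)(g)=d\sigma\big(\Ad(g)^{-1}Y(gQ)\big)\,\xi(g).
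\]
Hence $\langle\xi,L_\phi\xi\rangle$ is purely imaginary, and therefore zero. Polarisation gives $L_\phi\xi=0$. Evaluation at $g=e$ proves the claim, since the values $\xi(e)$ are dense.
\end{pf}

Under the \Name{Casimir} condition, flag systems detect all non-trivial actions on abelian algebras.

\begin{prop}\label{abelian}
Let $U$ satisfy the \Name{Casimir} condition and normalise an abelian \Name{v.\,Neumann} algebra $\cZ$ with which it does not commute. Then there is a flag system with values in $\cZ$. If a compact group $\Theta$ of unitaries commutes with $U$ and normalises $\cZ$, the values can be chosen to commute with $\Theta$.
\end{prop}

\begin{pf}
Smearing a countable dense subset yields a separable, unital, weakly dense $C^*$-subalgebra $C(\Sigma)\subset\cZ$ on which $G\times\Theta$ acts with norm continuous orbits. So $G\times\Theta$ acts continuously on the compact metrisable space $\Sigma$. Let $\fg_s$ be the \Name{Lie} algebra of the stabiliser of $s$ in $G$.

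As $\phi$ runs through the real smooth elements of $C(\Sigma)$, the functionals $X\mapsto\delta_X(\phi)(s)$ run through the annihilator of $\fg_s$. Indeed, if they all vanish at $X$, then $\phi(\exp(tX)s)$ is constant for all these $\phi$, as one sees by translating $\phi$. By (\ref{wkb}) we have $\sum_i\varepsilon_i\delta_i(\phi)^2\geq0$ on $\Sigma$. So a functional of this kind which vanishes on $\fk$ is zero, that is,
\begin{equation}\label{trans}
 \fg=\fk+\fg_s\qquad(s\in\Sigma).
\end{equation}
All $K$-orbits in the connected manifold $G/G_s$ are therefore open, and $Gs=Ks$.

The set $\{(s,X):X\in\fg_s\}$ is closed. Hence $\Sigma_d=\{s:\dim\fg_s=d\}$ is a \Name{Borel} set, and on it the line $\ell(s)=\bigwedge^d\fg_s\subset\bigwedge^d\fg$ depends continuously on $s$. The orbit $G\ell(s)=\Ad(K)\ell(s)$ is compact. Choose a regular $H\in\fa$ which separates the weights of $\bigwedge\fg$. It determines the positive restricted roots and the corresponding nilpotent subgroup $N$.

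Let $s\in\Sigma_d$ with $d<\dim\fg$. Among the weights of the linear span of $G\ell(s)$, let $\chi$ be the one with $\chi(H)$ maximal. It is dominant, since these weights are permuted by the \Name{Weyl} group. It is not zero. Otherwise $H$, having trace zero, would act trivially on the span, and so would the ideal generated by $H$, which is $\fg$. Then $\fg_s$ would be a proper ideal, and (\ref{trans}) would give a compact quotient of $\fg$.

Some line of the orbit has a non-zero component of weight $\chi$. Applying $\exp tH$ and letting $t\to\infty$, we find a line of weight $\chi$ in the orbit. By maximality it lies in the space $V_\chi$ of $N$-fixed vectors of weight $\chi$. Thus the non-fixed points of $\Sigma$ are covered by finitely many invariant \Name{Borel} sets
\[
 \Sigma_{d,\chi}=\{s\in\Sigma_d:\ell(s)\subset kV_\chi\text{ for some }k\in K\},
 \qquad\chi\neq0\text{ dominant}.
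\]
One of them has a non-zero spectral projection, because the action on $\cZ$ is not trivial. We fix it.

Let $Q\ne G$ be the standard parabolic subgroup whose \Name{Weyl} group is the stabiliser of $\chi$. If $v\ne0$ and $gv$ both lie in $V_\chi$, then $g\in Q$. To see this, write $g=n\dot wan'$ by the \Name{Bruhat} decomposition. Then $gv=n^{-1}gv$ is a multiple of $\dot wv$, so $w\chi=\chi$. We may therefore define $\pi(s)=gQ$ whenever $\ell(s)\subset gV_\chi$. The map $\pi:\Sigma_{d,\chi}\to G/Q$ is $G$-equivariant and $\Theta$-invariant, and it is continuous by compactness of $\Ad(K)$. The \Name{Borel} functional calculus gives the flag system $\phi\mapsto1_{\Sigma_{d,\chi}}\cdot(\phi\circ\pi)$.
\end{pf}

\section{Carrying out the construction}

We begin with factors. Up to and including proposition \ref{factor}, $\fg$ is simple, $U$ satisfies the \Name{Casimir} condition and normalises a factor $\cA$, and we assume:
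\begin{itemize}
\item[$(*)$] There are a central subgroup $\Gamma$ of $G$ with $\bar K=K/\Gamma$ compact, and a norm continuous representation $c$ of $K$ in $\cA\cap U(G)'$, such that $R(k)=c(k)U(k)$ commutes with $\cA$ for $k\in\Gamma$.
\end{itemize}
If $G$ has finite centre, this holds with $\Gamma$ and $c$ trivial. For infinite centre we remove the assumption in theorem \ref{casimir}.

Note that $R(k)\partial_XR(k)^*=\partial_{\Ad(k)X}$, and that the generators $dR(Y)=\partial_Y+dc(Y)$ are bounded perturbations of the $\partial_Y$. The automorphisms $\beta_k=\Ad R(k)$ define an action of $\bar K$ on $\cA$. Averaging gives a normal conditional expectation $E$ onto the fixed point algebra $\cA^\beta$.

A finite column $v$ with entries in $\cA$ is viewed as an operator $\cH\to\cH^m$. We call it \emph{of type} $\tau$, where $\tau$ is a representation of $\bar K$ on $\CC^m$, if $\beta_k(v)=\tau(k)^{-1}v$. In that case we put
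\[
 \|v\|_1=\|v\|+\sum\nolimits_\fk\|d\tau(X_j)v\| .
\]

\begin{lemma}\label{corner}
There are a non-zero projection $p\in\cA^\beta$ and a constant $C$ such that every column $v=vp$, of any length and type, has \Name{Lipschitz} entries and satisfies $\|\delta_i(v)\|\leq C\|v\|_1$. In particular all elements of $p\cA^\beta p$ are \Name{Lipschitz}.
\end{lemma}

\begin{pf}
On smooth vectors the \Name{Casimir} condition gives
\begin{equation}\label{dom}
 \sum_i\|\partial_i\xi\|^2\leq C_1\Big(\|\xi\|^2+\sum\nolimits_\fk\|dR(X_j)\xi\|^2\Big).
\end{equation}
These vectors form a dense $R$-invariant subspace, so they are dense in the $C^1$-vectors of $R$ for the graph norm. Hence $\cD$ is the space of $C^1$-vectors of $R$, and (\ref{dom}) holds on $\cD$.

Let $\cH_0\neq0$ be a spectral subspace of $-\sum_\fk dR(X_j)^2$ for a bounded interval. It lies in $\cD$ and is invariant under $R(K)$ and $R(K)'$. The projection $p$ onto the closed span of $\cA'\cH_0$ belongs to $\cA^\beta$.

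Let $v$ be of type $\tau$. From $R(k)v\xi=\tau(k)^{-1}vR(k)\xi$ we see that its entries preserve $\cD$ and that
\[
 dR(Y)v\xi=v\,dR(Y)\xi-d\tau(Y)v\xi .
\]
Define $T\xi=([\partial_i,v]\xi)_i$ on $\cD$. By (\ref{dom}),
\begin{equation}\label{Tbound}
 \|T\xi\|\leq C_2\|v\|_1\|\xi\|
\end{equation}
for $\xi\in\cH_0$, with $C_2$ independent of $v$.

The adjoints of the entries of $v$ form a column of type $\bar\tau$ and so preserve $\cD$. Hence $T^*$ is densely defined and $T$ is closable. For \Name{Lipschitz} $a'\in\cA'$ we have $[[\partial_i,v],a']=[\delta_i(a'),v]=0$ on $\cD$. So $\overline T$ intertwines $\cA'$. Moreover $\|TR(k)\xi\|=\|T\xi\|$, since $\tau(k)$ is unitary and $\Ad(k)$ is an orthogonal matrix in our basis. Thus $|\overline T|$ is affiliated with $\cA^\beta$. Its spectral projection $e$ for $(C_2\|v\|_1,\infty)$ preserves $\cH_0$, and (\ref{Tbound}) forces $e\cH_0=0$. Consequently $ep=0$, and (\ref{Tbound}) holds for all $\xi\in\cD\cap p\cH$.

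For $v=p$ this shows that $[\partial_i,p]p$ is bounded. So is its formal adjoint $p[\partial_i,p]$, and their sum is $[\partial_i,p]$. For $v=vp$ the claim now follows from $[\partial_i,v]=[\partial_i,v]p+v[\partial_i,p]$.
\end{pf}

We fix this $p$. Let $\cB$ be the set of finite columns $b=bp$ with \Name{Lipschitz} entries in $\cA$. The momentum transferred by $b$ is measured by
\[
 J_X(b)=-i\,b^*\delta_X(b)\,p\ \in p\cA p .
\]
Let $M$ be the set of real-linear maps $\mu:\fg\to\CC$ for which there is a net in $\cB$ with $\|b\|\to0$ and $J_X(b)\to\mu(X)p$ $\sigma$-strongly for all $X$.

\begin{lemma}\label{momenta}
Assume that $\alpha_k$ is outer on $\cA$ for some $k\in K$. If $F\in\fg$ and $\Ad(K)F$ spans $\fg$, then $\re\mu(F)<0$ for some $\mu\in M$.
\end{lemma}

\begin{pf}
\emph{Step 1: averaging to scalars.} For $\epsilon>0$ the set
$\{J(b):b\in\cB,\ \|b\|\leq\epsilon\}$ of linear maps $\fg\to p\cA p$ is convex, as one sees by stacking $\sqrt t\,b_1$ and $\sqrt{1-t}\,b_2$. So its $\sigma$-weak and $\sigma$-strong closures agree. Let $\cC$ be the intersection of these closures over all $\epsilon$. Then $M=\{\mu:\mu p\in\cC\}$. Applying $\beta_k$ to columns shows that $M$ is $\Ad(K)$-invariant.

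For \Name{Lipschitz} $x\in p\cA p$ we have $J_X(bx)=x^*J_X(b)x+O(\|b\|^2)$. Hence $x^*\cC x\subset\cC$ for these $x$, and by strong approximation for all $x\in p\cA p$. In particular $\cC$ is a closed convex cone.

Fix a normal state $\omega$ on $p\cA p$. We claim that
\begin{equation}\label{dix}
 \omega\circ\Psi\in M\qquad\text{for all }\Psi\in\cC .
\end{equation}
This is a variant of \Name{Dixmier} averaging. Let $\Phi$ be a $\sigma$-weakly continuous real-linear functional which is non-negative on $\cC$, and let the $y_j$ be the real and imaginary parts of the $\Psi_{X_i}$. There are Hermitian normal functionals $\varphi_j$ with
\[
 \sum_j\varphi_j(x^*y_jx)=\Phi(x^*\Psi x)\geq0,\qquad
 \Phi\big((\omega\circ\Psi)p\big)=\sum_j\omega(y_j)\varphi_j(p).
\]
In the GNS representation of the factor $p\cA p$ for $\omega+\sum_j|\varphi_j|$, with cyclic vector $\zeta$, we can write $\varphi_j(x)=\langle\zeta,xy_j'\zeta\rangle$ with $y_j'$ in the commutant. The inequality says that $\sum_jy_jy_j'\geq0$. By (F) we may evaluate the product of $\omega$ and $\langle\zeta,\cdot\,\zeta\rangle$ on this operator, and we get $\Phi((\omega\circ\Psi)p)\geq0$. Now (\ref{dix}) follows from the \Name{Hahn-Banach} theorem.

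\emph{Step 2: columns of large type.} Let $e\leq p$ be a non-zero projection in $\cA^\beta$. Then infinitely many irreducible representations of $\bar K$ occur in $e\cA e$. Otherwise $\beta$ would be uniformly continuous on $e\cA e$, and each $\beta_k$ would be inner there, since bounded derivations of \Name{v.\,Neumann} algebras are inner \cite{Sa66}. An automorphism of a factor which is inner on a non-zero invariant corner is inner. So every $\alpha_k$ would be inner, against our assumption. (This use of corners goes back to \cite{Bo66}.)

Let $Z$ be the mean of $\Ad(K)F$. It lies in the centre of $\fk$, because $\fp$ has no non-zero $K$-fixed vector. For irreducible $\tau$, both $|\tau|^2=-\sum_\fk d\tau(X_j)^2$ and $i\,d\tau(Z)$ are real scalars, and the second changes sign if $\tau$ is replaced by $\bar\tau$. Only finitely many $\tau$ have $|\tau|<n$. So for each $n\geq1$ there is a non-zero column over $e\cA e$ of an irreducible type with
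\begin{equation}\label{types}
 |\tau|\geq n,\qquad i\,d\tau(Z)\leq0 .
\end{equation}
Its polar part has the same type, and its initial projection lies in $\cA^\beta$ below $e$. By exhaustion, $p=\sum_lv_l^*v_l$ with partially isometric columns $v_l$ whose types $\tau_l$ satisfy (\ref{types}).

Stack finitely many of them to a column $v$ of type $\tau=\bigoplus\tau_l$ with $\omega(v^*v)\geq1/2$. Put
\[
 D=\bigoplus|\tau_l|^{-1},\qquad S_Y=iD\,d\tau(Y)\quad(Y\in\fk).
\]
The $S_Y$ are Hermitian matrices commuting with $D$, and $\sum_\fk S_{X_j}^2=1$. The matrix $S_Z$ is non-positive and commutes with all $S_Y$. For $X_j\in\fk$ define
\[
 b_j^\pm=(1\pm S_{X_j})^{1/2}D^{1/2}v .
\]
By lemma \ref{corner} these columns lie in $\cB$. We have $\|b_j^\pm\|^2\leq2/n$ and
\[
 J_X(b_j^\pm)=-i\,v^*(1\pm S_{X_j})\,\delta_X(Dv)\,p .
\]
As $\|Dv\|_1\leq1+\dim\fk$, lemma \ref{corner} bounds this uniformly in $n$. For $Y\in\fk$ we have $\delta_Y(v)=-d\tau(Y)v-[dc(Y),v]$, so $-i\,\delta_Y(Dv)=S_Yv+O(1/n)$. We pass to $\sigma$-weak limits along a subsequence $n\to\infty$ and apply (\ref{dix}). This gives $\mu_j^\pm\in M$ with
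\[
 \mu_j^\pm(Y)=\lim\omega\big(v^*(1\pm S_{X_j})S_Yv\big)\qquad(Y\in\fk).
\]
In particular
\begin{equation}\label{two}
 \mu_j^\pm(Z)\leq0,\qquad
 \sum\nolimits_\fk(\mu_j^+-\mu_j^-)(X_j)=2\lim\omega(v^*v)\geq1 .
\end{equation}

\emph{Step 3: conclusion.} Suppose $\re\mu(F)\geq0$ for all $\mu\in M$. Then each $\re\mu_j^\pm$ is non-negative on $\Ad(K)F$, and by (\ref{two}) its mean is non-positive. So it vanishes on this orbit, hence on $\fg$. This contradicts the second relation in (\ref{two}).
\end{pf}

Next we produce vectors of large momentum. Choose $H\in\fa$ on which the restricted roots take distinct non-zero values, and let $\gamma$ be the root with $\gamma(H)$ maximal. By the \Name{Iwasawa} decomposition, $\Ad(G)F=\RR_{>0}\Ad(K)F$ for $F\in\fg_{-\gamma}$. As $\fg$ is simple, $\Ad(K)F$ spans $\fg$ for every such $F\neq0$. Let $Y_l$ and $Y^l$ be dual bases for $(\cdot,\cdot)$ consisting of $\fa$-weight vectors. The weights of $Y_l$ and $Y^l$ are opposite.

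\begin{lemma}\label{boost}
Assume $U(G)\not\subset\cA$, and let $f\in\cA$ be a non-zero \Name{Lipschitz} projection. Then there are $\Lambda>1$, a non-zero $F\in\fg_{-\gamma}$ and unit vectors $\eta_n\in f\cD$ such that, for all $X\in\fg$,
\begin{gather}
 \|\partial_X\eta_n\|=O(\Lambda^n),\qquad
 \Lambda^{-n}\langle\eta_n,\partial_X\eta_n\rangle\to i(F,X),\label{b1}\\
 \sum_l\|\partial_{Y_l}\eta_n\|\,\|\partial_{Y^l}\eta_n\|=O(\Lambda^n).\label{b2}
\end{gather}
\end{lemma}

\begin{pf}
Take $s>0$ so small that $g=\exp(-sH)$ and $f_1=\alpha_g(f)$ satisfy $\|f-f_1\|<1$. Then
\[
 w=\big(ff_1+(1-f)(1-f_1)\big)\big(1-(f-f_1)^2\big)^{-1/2}
\]
is a unitary in $\cA$ with $wf_1w^*=f$. The binomial series shows that it is \Name{Lipschitz}. The unitary $W=wU(g)$ commutes with $f$, normalises $\cA$ and maps $\cD$ onto $\cD$.

Let $X$ have weight $\nu$, and put $\lambda=e^{s\nu(H)}$. Then $W^*\partial_XW=\lambda\partial_X+j_X$, where $j_X=\alpha_g^{-1}(w^*\delta_X(w))$ is a skew-adjoint element of $\cA$. By induction,
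\begin{equation}\label{iter}
 W^{-n}\partial_XW^n=\lambda^n\partial_X+\sum_{m=0}^{n-1}\lambda^{n-1-m}\,W^{-m}j_XW^m .
\end{equation}
Put $\Lambda=e^{s\gamma(H)}$ and $\eta_n=W^n\xi$ for a unit vector $\xi\in f\cD$. By (\ref{iter}), $\|\partial_X\eta_n\|$ is $O(\lambda^n)$, $O(n)$ or $O(1)$ according as $\lambda>1$, $\lambda=1$ or $\lambda<1$. This proves (\ref{b2}) and the bound in (\ref{b1}).

The sequence $\Lambda^{-n}\langle\eta_n,\partial_X\eta_n\rangle$ tends to $0$ if $\nu\neq\gamma$. For $X\in\fg_\gamma$ it tends to the imaginary number
\[
 \langle\xi,(\partial_X+r_X)\xi\rangle,\qquad
 r_X=\sum_{m\geq0}\Lambda^{-1-m}\,W^{-m}j_XW^m\in\cA .
\]
So the limit is $i(F,X)$ for some $F\in\fg_{-\gamma}$ depending on $\xi$.

Suppose that $F=0$ for every $\xi$, and take $0\ne X\in\fg_\gamma$. By polarisation the form of $\partial_X+r_X$ vanishes on $f\cD$. A \Name{Lipschitz} element $a'\in\cA'$ and its adjoint preserve $f\cD$ and commute with $r_X$. Taking the commutator gives $f\delta_X(a')=0$, so $\delta_X(a')=0$ by (F). Thus $U(\exp tX)\in\cA$ for all $t$. The conjugates of this subgroup generate $G$, so $U(G)\subset\cA$, which we excluded.
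\end{pf}

\begin{prop}\label{factor}
Every $\alpha_g$ is inner on $\cA$.
\end{prop}

\begin{pf}
The conjugates of $K$ generate $G$. So if the claim fails, some $\alpha_k$ is outer, and lemmas \ref{momenta} and \ref{boost} both apply. By compactness of the unit sphere of $\fg_{-\gamma}$ there is a finite set $M_0\subset M$ such that each non-zero $F\in\fg_{-\gamma}$ has $\re\mu(F)<0$ for some $\mu\in M_0$.

We first turn strong convergence into norm convergence on a corner, as in \Name{Egorov}'s theorem. Fix a unit vector $\zeta\in p\cH$. For $\mu\in M_0$ and $m\geq1$ choose $b_{\mu,m}\in\cB$ with $\|b_{\mu,m}\|\leq1/m$ such that
\[
 y_{\mu,m}=\sum_i\big|J_{X_i}(b_{\mu,m})-\mu(X_i)p\big|^2
\]
satisfies $\langle\zeta,E(y_{\mu,m})\zeta\rangle\leq4^{-m}$. The operators
\[
 h_r=p+\sum_{\mu\in M_0}\sum_{m\leq r}2^mE(y_{\mu,m})
\]
increase with $r$, and $\langle\zeta,h_r\zeta\rangle$ stays bounded. Their inverses in $p\cA^\beta p$ decrease to a limit which is not zero, because $\langle\zeta,h_r^{-1}\zeta\rangle\geq\langle\zeta,h_r\zeta\rangle^{-1}$. So there are a non-zero projection $f\in p\cA^\beta p$ and an $\epsilon>0$ with $h_r^{-1}\geq\epsilon f$ for all $r$. Equivalently $\|fh_rf\|\leq1/\epsilon$, whence
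\begin{equation}\label{egorov}
 \|fE(y_{\mu,m})f\|\leq2^{-m}/\epsilon .
\end{equation}

By lemma \ref{corner}, $f$ is \Name{Lipschitz}. Take $\Lambda$, $F$ and $\eta_n$ from lemma \ref{boost}. Choose $\mu\in M_0$, a number $\kappa>0$ and a non-empty open set $\mathcal O\subset\bar K$ such that $\re\mu(\Ad(k)F)\leq-\kappa$ on $\mathcal O$. The constants $C$ below depend on neither $m$ nor $n$.

Fix $m$ and write $b=b_{\mu,m}$, $y=y_{\mu,m}$. The non-negative function $k\mapsto\langle\eta_n,\beta_k^{-1}(y)\eta_n\rangle$ has mean $\langle\eta_n,E(y)\eta_n\rangle$ over $\bar K$. By (\ref{egorov}) we find $k_n\in K$ with image in $\mathcal O$ such that $\xi_n=R(k_n)\eta_n\in p\cD$ satisfies
\begin{equation}\label{small}
 \langle\xi_n,y\,\xi_n\rangle\leq C\,2^{-m}.
\end{equation}
We apply the \Name{Casimir} condition to the entries of $b\xi_n$ and sum:
\begin{multline*}
 -c_0\|b\xi_n\|^2\leq\sum_i\varepsilon_i\|\delta_i(b)\xi_n\|^2
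 +\sum_i\varepsilon_i\|b\,\partial_i\xi_n\|^2\\
 +2\sum_i\varepsilon_i\re\langle iJ_{X_i}(b)\xi_n,\partial_i\xi_n\rangle .
\end{multline*}
The first sum is bounded in $n$. The second is the trace of a bilinear form with respect to $(\cdot,\cdot)$, so it may be computed in the dual bases $\Ad(k_n)Y_l$, $\Ad(k_n)Y^l$. By (\ref{b2}) it is at most $C\|b\|^2\Lambda^n$. In the last term we replace $J_{X_i}(b)$ by $\mu(X_i)$. By (\ref{b1}) and (\ref{small}) the error is at most $C\,2^{-m/2}\Lambda^n$. What remains equals
\[
 2\Lambda^n\big(\re\mu(\Ad(k_n)F)+o(1)\big),
\]
again by (\ref{b1}). Dividing by $\Lambda^n$ and letting $n\to\infty$, we obtain
\[
 2\kappa\leq C\big(m^{-2}+2^{-m/2}\big).
\]
This is false for large $m$.
\end{pf}

We now drop the standing assumptions of this section.

\begin{satz}\label{casimir}
Let $G$ be a connected semisimple \Name{Lie} group without compact factors. Let the representation $U$ satisfy the \Name{Casimir} condition and normalise a \Name{v.\,Neumann} algebra $\cA$. The following are equivalent:
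\begin{enumerate}
\item[(i)] The inner implementing representation $U^\cA$ exists.
\item[(ii)] $U$ commutes with the centre of $\cA$.
\item[(iii)] No flag system has its values in the centre of $\cA$.
\end{enumerate}
\end{satz}

\begin{pf}
Only (iii)$\Rightarrow$(i) needs proof. We may assume that $G$ is simply connected, so that $G=\prod G_j$ and $K=\prod K_j$ with $\fg_j$ simple. Each $K_j$ is either compact or the product of a compact group and a line $\exp(\RR Z_j)$. In the second case we scale $Z_j$ so that $z_j=\exp Z_j$ is central in $G$. Let $\Gamma$ be the free abelian group generated by the $z_j$, with regular representation $\lambda$.

On $\cH\otimes\ell^2(\Gamma)$ consider the crossed product $\cN$, generated by $\cA\otimes1$ and the unitaries $u_z=U(z)\otimes\lambda(z)$, $z\in\Gamma$. The representation $U\otimes1$ satisfies the \Name{Casimir} condition, normalises $\cN$ and commutes with the $u_z$. The element $z\in\Gamma$ acts on $\cN$ as $\Ad u_z$. Write $u_{z_j}=e^{ia_j}$, with $a_j$ a bounded real \Name{Borel} function of $u_{z_j}$. Put $c(\exp tZ_j)=e^{-ita_j}$, and let $c$ be trivial on the compact parts. Then $(*)$ holds for $\cN$ and each $G_j$.

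The dual group $\Theta$ of $\Gamma$ acts by multiplication operators on $\ell^2(\Gamma)$. It commutes with $U\otimes1$ and normalises $\cN$, with fixed point algebra $\cA\otimes1$. If $U\otimes1$ did not commute with the centre of $\cN$, proposition \ref{abelian} would give a flag system whose values are central in $\cN$ and fixed by $\Theta$. They would lie in the centre of $\cA\otimes1$, contrary to (iii).

So $U\otimes1$ and $c$ decompose along the central decomposition $\cN=\int^\oplus\cN_x$. For almost every $x$, proposition \ref{factor} applies to $\cN_x$, the component representation $U_x$ and each $G_j$. Proposition \ref{lift} then yields an inner implementing representation $V_x$. The representations of $G$ on a fixed \Name{Hilbert} space form a standard \Name{Borel} space. The conditions $V(g)\in\cN_x$ and $V(g)^*U_x(g)\in\cN_x'$, for $g$ in a countable dense set, are \Name{Borel} conditions on $(x,V)$. By (S) the $V_x$ form a measurable field, and its direct integral is an inner implementing representation for $\cN$. Being unique, it is fixed by $\Theta$. So it lies in $\cA\otimes1$.
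\end{pf}

\begin{satz}[main theorem]\label{main}
Let $G$ be a connected linear semisimple \Name{Lie} group without compact factors, and $U$ a unitary, strongly continuous representation of $G$ on a separable \Name{Hilbert} space. The following are equivalent:
\begin{enumerate}
\item[(a)] For every \Name{v.\,Neumann} algebra $\cA$ normalised by $U$ there are unique inner implementing representations $U^\cA$, $U^{\cA'}$ of $\widetilde G$, and $U=U^\cA U^{\cA'}$.
\item[(b)] $U$ commutes with every abelian \Name{v.\,Neumann} algebra which it normalises.
\item[(c)] $U$ has no parabolically induced subrepresentation.
\end{enumerate}
If they hold, $U$ satisfies the \Name{Casimir} condition.
\end{satz}

\begin{pf}
Clearly (a) implies (b). A parabolically induced subrepresentation gives a flag system, whose range generates an algebra violating (b). So (b) implies (c).

Assume (c), and decompose $U=\int^\oplus\pi_x$ into irreducible representations. Suppose that the \Name{Casimir} condition fails. Then, on a set of positive measure, the \Name{Casimir} value of some simple factor is less than $-|\rho_j|^2$. We shrink this set, keeping its measure positive, until the \Name{Casimir} values of all simple factors are bounded on it.

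By (R) each of these $\pi_x$ has a unital flag system over one of the finitely many standard parabolic subgroups $Q\neq G$. Realise these $\pi_x$ on a fixed \Name{Hilbert} space. The unital representations $\iota$ of $C(G/Q)$ on it form a standard \Name{Borel} space, and covariance is a \Name{Borel} condition on $(x,\iota)$. By (S), for some $Q$ there is a measurable field of flag systems over a set of positive measure. Its direct integral is a flag system for a subrepresentation of $U$ which satisfies the \Name{Casimir} condition. By proposition \ref{flag} this contradicts (c).

So $U$ satisfies the \Name{Casimir} condition. By proposition \ref{flag} and (c) it has no flag system at all. Theorem \ref{casimir} and proposition \ref{lift} now give (a).
\end{pf}

\noindent\emph{Two remarks:} \Name{K\"oster}'s theorem is a special case. If $-i\partial_X$ is semibounded for some $X\neq0$, then (\ref{phase}) forces $\delta_X(\phi)=0$ on every normalised abelian algebra, and for simple $\fg$ this gives (b). Positive energy representations of the covering groups of the conformal groups fall under theorem \ref{casimir}, because their irreducible components are lowest weight modules and have real infinitesimal character.

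Linearity of $G$ was used only through (R). The main theorem thus holds for every covering group for which (R) is known. By \Name{Puk\'anszky}'s classification \cite{Pu64} this includes the universal covering group of $PSL(2,\RR)$.

\section{Examining the inner representation}

In \cite{Ko02} the representations $U^\cA$ and $U^{\cA'}$ inherit the spectrum condition and the invariant vectors from $U$. We give counterparts of both statements. In the first one, positivity of energy becomes a conclusion. It is an operator algebraic relative of a theorem of \Name{Kobayashi} and \Name{Oshima} (\cite{KO12}, theorem 6.1), by which a tensor product of two infinite dimensional irreducible $(\fg,K)$-modules of a simple group is discretely decomposable only if both are highest, or both are lowest, weight modules.

\begin{folge}\label{rigid}
Let $\fg$ be simple, and let $U$ satisfy the \Name{Casimir} condition and normalise a factor $\cA$. Then either $U(G)\subset\cA$, or $U(G)\subset\cA'$, or there is a non-zero $Z$ in the centre of $\fk$ whose generator $-i\partial_Z$ is positive in each of $U^\cA$, $U^{\cA'}$ and $U$.
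\end{folge}

\begin{pf}
By theorem \ref{casimir}, $U^\cA$ and $U^{\cA'}$ exist. Assume that neither is trivial. By (F), their outer tensor product is weakly contained in the representation $U^\cA(g)U^{\cA'}(h)$ of $\widetilde G\times\widetilde G$. Restricting to the diagonal, we see that $U^\cA\otimes U^{\cA'}$ satisfies the \Name{Casimir} condition.

For a smooth unit vector $\xi$ of $U^\cA$ define $m\in\fg$ by $\langle\xi,\partial^\cA_X\xi\rangle=i(m,X)$. Define $m'$ likewise for a smooth unit vector $\xi'$ of $U^{\cA'}$. Then
\[
 q\big(U^\cA(g)\xi\otimes\xi'\big)=q^\cA(\xi)+q^{\cA'}(\xi')+2\,(\Ad(g)m,m'),
\]
and this is bounded below in $g$. Fix $\xi$ with $m\neq0$. The orbit of $m$ is unbounded, so $t_n\Ad(g_n)m\to X\neq0$ for suitable $g_n$ and $t_n\searrow0$. It follows that $(X,m')\geq0$ for all $\xi'$.

So all elements of $\Ad(K)X$ have positive generators in $U^{\cA'}$, and so does their mean $Z$, which is central in $\fk$. If $Z$ were zero, these generators would vanish and $U^{\cA'}$ would be trivial. Hence $Z$ spans the centre of $\fk$, which is at most one dimensional. By symmetry, $Z$ or $-Z$ has a positive generator in $U^\cA$. It must be $Z$, since $t_n(\Ad(g_n)m,Z)\to(X,Z)=(Z,Z)>0$. Positivity in $U=U^\cA U^{\cA'}$ follows.
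\end{pf}

\begin{folge}
Let $U$ satisfy the \Name{Casimir} condition, and let $\cA$ be a normalised algebra for which $U^\cA$ exists. Then every $U$-invariant vector $\Omega$ is invariant under $U^\cA$ and $U^{\cA'}$.
\end{folge}

\begin{pf}
By central decomposition and restriction to the simple factors, we may assume the situation of corollary \ref{rigid}. Only its third case needs an argument. For $X\in\Ad(G)Z$ we have $U^\cA(\exp tX)\Omega=U^{\cA'}(\exp(-tX))\Omega$. So the spectral measure of $\Omega$ for $-i\partial^\cA_X$ is supported in both closed half lines, and hence at $0$. These $X$ span $\fg$.
\end{pf}

\section{Applications to conformal groups}

For the chiral group the criterion can be read off from one selfadjoint operator. Let $\mathsf C$ be the \Name{Casimir} operator of $PSL(2,\RR)$, normalised to have the value $h(h-1)$ on the representation of lowest weight $h$.

\begin{folge}
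A representation of $PSL(2,\RR)$ has property (a) if and only if the spectral projection of $\mathsf C$ for $(-\infty,-1/4]$ is zero.
\end{folge}

\begin{pf}
The parabolically induced representations are the non-zero direct integrals of principal series representations. By \Name{Bargmann}'s list \cite{Ba47}, the principal series of $PSL(2,\RR)$ consists exactly of its irreducible representations with $\mathsf C\leq-1/4$. Now apply theorem \ref{main}.
\end{pf}

Thus positive energy, negative energy and complementary series representations may be mixed freely, with arbitrary multiplicities. For the double covering $SL(2,\RR)$ this is no longer so. The representations of lowest weight $1/2$ and of highest weight $-1/2$ each have property (a), but their direct sum is a principal series representation and does not.

In higher dimensions there is a sufficient condition which involves the translations only.

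\begin{folge}
Let $G$ be a connected linear group with \Name{Lie} algebra $\mathfrak{so}(d,2)$, $d\geq3$, for instance the conformal group in $3+1$ dimensions. If the energy-momentum spectrum of $U$ contains no spacelike vector, then $U$ has property (a).
\end{folge}

\begin{pf}
Let $T_0,\dots,T_{d-1}$ be the usual basis of the translation algebra $\mathfrak t$. The hypothesis gives
\[
 \|\partial_{T_0}\xi\|^2\geq\sum_{j\geq1}\|\partial_{T_j}\xi\|^2\qquad(\xi\in\cD).
\]
Suppose there is a flag system over $G/Q$. By (\ref{phase}), $\delta_{T_0}(\phi)^2\geq\sum_{j\geq1}\delta_{T_j}(\phi)^2$ for all real $\phi\in C^\infty(G/Q)$. So at any point a functional $\delta_{\,\cdot}(\phi)$ on $\mathfrak t$ is determined by its value on $T_0$. At the base point these functionals fill the annihilator of $\mathfrak t\cap\mathfrak q$. Hence $\mathfrak t\cap\mathfrak q$ has codimension at most one in $\mathfrak t$.

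The restricted root system is of type $B_2$. We choose simple roots $e_1-e_2$, $e_2$ such that
\[
 \mathfrak t=\fg_{-e_1-e_2}\oplus\fg_{-e_1}\oplus\fg_{-e_1+e_2},
\]
and we may take $Q$ to be standard. The roots $e_1+e_2$ and $e_1$ involve both simple roots. As $Q\neq G$, this gives $\mathfrak t\cap\mathfrak q\subset\fg_{-e_1+e_2}$, which has codimension $d-1\geq2$ in $\mathfrak t$. So there is no flag system, and (c) holds.
\end{pf}

In particular $U$ may be the direct sum of a representation of positive energy and one of negative energy. The algebra $\cA$ need not respect this splitting.

\section{Discussion}

For the groups considered in \cite{Ko02}, and for all connected linear semisimple groups without compact factors, the \Name{Borchers-Sugawara} construction works for every normalised algebra as soon as it works for the abelian ones. There it fails only through parabolic induction.

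Some questions remain. Groups with compact factors are not covered, since lemma \ref{boost} and proposition \ref{abelian} need hyperbolic elements. For non-linear groups we have theorem \ref{casimir}, but we obtain the equivalence of theorem \ref{main} only where (R) is available. For a single given factor the \Name{Casimir} condition is sufficient but not necessary, as $\cA=B(\cH)$ shows. We do not know whether a representation which implements an outer action of a non-compact simple group on a factor must weakly contain the regular representation.

The \Name{Poincar\'e} group, about which \cite{Ko02} asks, behaves differently. The translations generate a normalised abelian algebra. If $U$ commutes with it, then $U(\Lambda x-x)=1$ for all \Name{Lorentz} transformations $\Lambda$ and all $x$, so the translations are represented trivially. Hence (a) fails for every representation with non-trivial translations, whether or not the energy is positive. The remaining representations factor through the \Name{Lorentz} group and are covered by theorem \ref{main}. A proof that \Name{Lorentz} transformations are observable in a \Name{Poincar\'e} covariant theory will therefore have to use properties of the algebra as well as of the representation.

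\end{document}
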